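\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\SL}{{\rm SL}}
\newcommand{\pd}{\partial}
\newcommand{\1}{{\bf 1}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CH}{{\cal H}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\pr}[1]{\par\vspace{3mm}\noindent[{\bf #1}]\quad}
\newcommand{\prend}{\hfill\rule[-2pt]{3pt}{6pt}\par\vspace{3mm}}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}[thm]{Lemma}

\begin{document}
\title{A short proof of the modular invariance of multivariable trace functions for regular vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Krauel and Miyamoto on the $\SL_2(\Z)$-invariance of multivariable trace functions. The differences between the two sides of the transformation law generate an ideal which is closed under differentiation and vanishes at a point, and such an ideal is zero. As an application of the method, we show that convergence need only be assumed for the vector being transformed, and not for its descendants.
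\end{abstract}

\section{Introduction}\label{Section-Intro}

Zhu \cite{Z} explained the modular properties of characters of vertex operator algebras (VOAs) by showing that $\SL_2(\Z)$ acts on the trace functions of a regular VOA. When the Virasoro element is a sum of orthogonal conformal vectors, each summand can be given a variable of its own. Krauel and Miyamoto \cite{KM} proved that the resulting functions transform by Zhu's matrices, and they applied this to commutants and to Siegel theta series. The purpose of this paper is to simplify the proof of their theorem. We begin with the notation needed to state it.

Let $(V,Y,\1,\omega)$ be a regular (rational and $C_2$-cofinite) VOA of CFT-type and central charge $c_V$, with simple modules $W^1,\ldots,W^r$. Write $Y(v,z)=\sum_n v_nz^{-n-1}$. For homogeneous $v$ put $o_m(v)=v_{\wt(v)-1+m}$, an operator lowering weights by $m$. We extend $o_m$ linearly and set $o=o_0$. Zhu's second VOA structure on $V$ has vertex operators
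$$Y[v,z]=Y(e^{zL(0)}v,e^z-1)$$
and Virasoro element $\omega-\frac{c_V}{24}\1$ \cite[\S 4.2]{Z}. We denote its Virasoro operators by $L[n]$ and its weights by $\wt[\cdot]$. (The variable $z$ is rescaled by $2\pi i$ in \cite{KM,Z}, which changes no weights.)

Zhu's theorem (\cite[Theorem 5.3.2]{Z} and the comment after it; see also \cite{DLM}) says the following. The series $Z_h(v:\tau)=\Tr_{W^h}\,o(v)e^{2\pi i\tau(L(0)-c_V/24)}$ converge to analytic functions on the upper half-plane $\CH$. For each $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$, acting by $\gamma\tau=\frac{a\tau+b}{c\tau+d}$, there is a complex matrix $(A^\gamma_{\ell h})$ such that
\begin{equation}\label{Zhu}
Z_\ell(v:\gamma\tau)=(c\tau+d)^{\wt[v]}\sum_{h=1}^rA^\gamma_{\ell h}Z_h(v:\tau)
\end{equation}
for all $\wt[\cdot]$-homogeneous $v\in V$.

Now let $\omega=e^1+\cdots+e^g$, where the $e^j$ are mutually orthogonal conformal vectors of central charges $c_j$. Thus the fields $Y(e^j,z)=\sum_nL_j(n)z^{-n-2}$ give commuting representations of the Virasoro algebra. Set
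$$\widetilde e^j=e^j-\tfrac{c_j}{24}\1,\qquad Y[\widetilde e^j,z]=\sum_nL_j[n]z^{-n-2},\qquad H_j=o(\widetilde e^j)=L_j(0)-\tfrac{c_j}{24}.$$
We call $v$ \emph{multi-homogeneous} if $L_j[0]v=\wt_j[v]\,v$ for some $\wt_j[v]\in\C$ and all $j$. The multivariable trace functions are
\begin{equation}\label{Def}
F_h(v)=F_h(v:\tau_1,\ldots,\tau_g)=\Tr_{W^h}\,o(v)\,e^{2\pi i(\tau_1H_1+\cdots+\tau_gH_g)},
\end{equation}
where the trace is the series of traces over the $L(0)$-eigenspaces. We say that $F_h(v)$ is \emph{analytic} if this series converges on $\CH^g$ to an analytic function. The following is \cite[Theorem 1]{KM}, and we prove it in Section \ref{Section-Transform}.

\begin{thm}[Krauel--Miyamoto]\label{Main}
Let $w\in V$ be multi-homogeneous, and let $N=\otimes_{j=1}^g{\rm VOA}(e^j)w$ be the module that it generates under all the $L_j(n)$.

{\rm (i)} Suppose that $F_h(v)$ is analytic for all $h$ and all $v\in N$. Then for every multi-homogeneous $v\in N$ and every $\gamma\in\SL_2(\Z)$ we have, on $\CH^g$,
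\begin{equation}\label{Law}
F_\ell(v:\gamma\tau_1,\ldots,\gamma\tau_g)=\prod_{p=1}^g(c\tau_p+d)^{\wt_p[v]}\sum_{h=1}^rA^\gamma_{\ell h}F_h(v:\tau_1,\ldots,\tau_g).
\end{equation}

{\rm (ii)} Suppose that $e^j_nw=0$ for $n>1$ (that is, $L_j(n)w=0$ for $n\geq1$) and all $j$. If $F_h(w)$ is analytic, then so is $F_h(v)$ for every $v\in N$.
\end{thm}

The powers in (\ref{Law}) are all formed with one branch of $\log(c\tau+d)$ on $\CH$. Since $\sum_p\wt_p[v]=\wt[v]$ is an integer, the choice of branch does not matter.

The proof in \cite{KM} has two stages. A multivariable form of Zhu's recursion is first derived from two-point functions and their Weierstrass expansions. The higher derivatives of the two sides of (\ref{Law}) are then matched along the diagonal, by an induction that occupies several pages. We keep the plan of combining this recursion with (\ref{Zhu}) on the diagonal, and we keep the idea of their argument for (ii). However, we obtain the recursion directly from two cases of the Jacobi identity, with no two-point functions, and we compute no derivative beyond the first. In place of the induction we use the fact that an ideal of analytic functions on $\CH^g$ which is closed under differentiation and has a common zero must vanish. This treats all $g$ and all mixed derivatives at once.

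Moving a mode around the trace, as we do in Section \ref{Section-Prelim}, is Zhu's device. The use of a modular-invariant differential equation for trace functions is familiar from \cite{Z,DLM} and from Huang \cite{H}. Modular properties of traces containing more general zero modes have recently been studied in \cite{AK,ASSW}, by recursions for $n$-point functions. We use none of these results apart from Zhu's theorem and his change of coordinates.

The argument also works with formal Taylor series. In Section \ref{Section-Application} we use this to weaken the hypothesis of (i).

\begin{thm}\label{Single}
If $v\in V$ is multi-homogeneous and $F_1(v),\ldots,F_r(v)$ are analytic, then {\rm(\ref{Law})} holds for $v$.
\end{thm}

\section{Preliminaries and a first-order equation}\label{Section-Prelim}

Zhu's change of coordinates, applied to the VOA generated by $e^j$, shows that $\widetilde e^j$ is a conformal vector for $Y[\cdot,z]$. By definition, $L_j[n]$ equals $L_j(n)-\delta_{n,-2}\frac{c_j}{24}$ plus a locally finite combination of the $L_j(m)$ with $m>n$. Hence the $L_j[n]$ give commuting representations of the Virasoro algebra, and they too generate $N$ from $w$. In particular, $N$ is spanned by multi-homogeneous vectors.

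We normalize the Eisenstein series by
\begin{equation}\label{Eis}
E_{2k}(\tau)=-\frac{B_{2k}}{(2k)!}+\frac{2}{(2k-1)!}\sum_{m\geq1}\frac{m^{2k-1}q^m}{1-q^m}\qquad(q=e^{2\pi i\tau},\ k\geq1),
\end{equation}
where the $B_{2k}$ are the Bernoulli numbers. Their classical transformation law reads
\begin{equation}\label{EisLaw}
(c\tau+d)^{-2k}E_{2k}(\gamma\tau)=E_{2k}(\tau)-\delta_{k,1}\frac{c}{2\pi i(c\tau+d)}.
\end{equation}

Fix a simple module $M=W^h=\oplus_{n\geq0}M_n$, with $L(0)-c_V/24$ acting on $M_n$ as $\kappa+n$, and write $F=F_h$. Put $Q=e^{2\pi i\sum_p\tau_pH_p}$, and for a weight-preserving operator $X$ put $\langle X\rangle=\sum_n\Tr_{M_n}XQ$. Fix also $j$, and set $q=e^{2\pi i\tau_j}$, $t_p=\tau_p-\tau_j$. On $M_n$ we have $Q=q^{\kappa+n}e^{2\pi i\sum_pt_pH_p}$. So $q^{-\kappa}\langle X\rangle$ is a formal power series in $q$ whose coefficients are entire in the $t_p$, and we compute with such series. The derivative $\pd_j=\pd/\pd\tau_j$ acts termwise, and always refers to the coordinates $\tau_1,\ldots,\tau_g$.

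If $\langle X\rangle$ is analytic, this power series is the Laurent expansion in $q$ of an analytic function of $q$ and the $t_p$. By Cauchy's estimates it then converges absolutely and locally uniformly. Analytic series may therefore be differentiated termwise and multiplied by the series $E_{2k}(\tau_j)$, and the results are again analytic.

\begin{lmm}\label{Equation}
For every $v\in V$ and every $j$ we have $F(L_j[-1]v)=0$ and
\begin{equation}\label{PDE}
\frac{1}{2\pi i}\pd_jF(v)=F(L_j[-2]v)-\sum_{k\geq1}E_{2k}(\tau_j)F(L_j[2k-2]v)
\end{equation}
as formal series. The sum over $k$ is finite.
\end{lmm}

\pr{Proof}
In components, the Jacobi identity on $M$ is
$$\sum_{s\geq0}\binom ls(u_{n+s}v)_{l+p-s}=\sum_{s\geq0}(-1)^s\binom ns\bigl(u_{l+n-s}v_{p+s}-(-1)^nv_{n+p-s}u_{l+s}\bigr).$$
For homogeneous $u$ and $v$, take $(l,n,p)$ to be $(\wt(u)-1+m,\,0,\,\wt(v)-1-m)$ and then $(\wt(u),\,-1,\,\wt(v)-1)$. In both cases the left side is $o\bigl(\Res_x(1+x)^lx^nY(u,x)v\bigr)$. Substituting $x=e^z-1$, we get
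\begin{align}
o\bigl(\Res_z\,e^{mz}Y[u,z]v\bigr)&=[o_m(u),o_{-m}(v)],\label{J1}\\
o\Bigl(\Res_z\frac{e^z}{e^z-1}Y[u,z]v\Bigr)&=o(u)o(v)+\sum_{m\geq1}\bigl(o_{-m}(u)o_m(v)+o_{-m}(v)o_m(u)\bigr).\label{J2}
\end{align}
By linearity these hold for all $u,v\in V$.

Now take $u=\widetilde e^j$ and set
$$C_m=\langle[o_m(u),o_{-m}(v)]\rangle=F\bigl(\Res_z\,e^{mz}Y[u,z]v\bigr).$$
The Virasoro relations give $[H_p,o_m(u)]=-m\delta_{p,j}\,o_m(u)$, and so $o_m(u)Q=q^mQ\,o_m(u)$. Cyclicity of finite-dimensional traces then yields
$$\langle o_{-m}(v)o_m(u)\rangle=q^m\langle o_m(u)o_{-m}(v)\rangle\qquad(m\in\Z).$$
For $m=0$ this says that $C_0=F(L_j[-1]v)$ is zero. For $m\geq1$, using it with $m$ and with $-m$ gives
$$\langle o_{-m}(v)o_m(u)\rangle=\frac{q^m}{1-q^m}C_m,\qquad\langle o_{-m}(u)o_m(v)\rangle=-\frac{q^m}{1-q^m}C_{-m}.$$
Also $\langle o(u)o(v)\rangle=\langle o(v)H_j\rangle=\frac{1}{2\pi i}\pd_jF(v)$. Applying $\langle\cdot\rangle$ to (\ref{J2}), we conclude that $\frac{1}{2\pi i}\pd_jF(v)=\Res_z\,P(z)F(Y[u,z]v)$, where, by (\ref{Eis}),
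$$P(z)=\frac{e^z}{e^z-1}-\sum_{m\geq1}\frac{q^m}{1-q^m}\bigl(e^{mz}-e^{-mz}\bigr)=\frac1z+\frac12-\sum_{k\geq1}E_{2k}(\tau_j)z^{2k-1}.$$
The term $\frac12$ contributes $\frac12C_0=0$, and the other terms give (\ref{PDE}). Finally, $L_j[n]v=0$ for large $n$.
\prend

\section{Simultaneous transformations}\label{Section-Transform}

\pr{Proof of Theorem \ref{Main}}
(i) Fix $\gamma$ and $\ell$. For multi-homogeneous $v\in N$ set
$$G(v)=\prod_{p=1}^g(c\tau_p+d)^{-\wt_p[v]}\,F_\ell(v:\gamma\tau_1,\ldots,\gamma\tau_g),\qquad D(v)=G(v)-\sum_{h=1}^rA^\gamma_{\ell h}F_h(v),$$
and extend both linearly to $N$. We must show that $D=0$.

Put $J=c\tau_j+d$. The operator $L_j[n]$ lowers $\wt_j$ by $n$ and preserves the other weights. So the chain rule and (\ref{PDE}) give
$$\frac{1}{2\pi i}\pd_jG(v)=-\frac{c\,\wt_j[v]}{2\pi iJ}G(v)+G(L_j[-2]v)-\sum_{k\geq1}J^{-2k}E_{2k}(\gamma\tau_j)G(L_j[2k-2]v).$$
Insert (\ref{EisLaw}). Since $L_j[0]v=\wt_j[v]v$, the extra term for $k=1$ cancels the first term on the right. Hence $G$ satisfies (\ref{PDE}), and by linearity so does $D$.

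Let $I$ be the ideal generated by the $D(v)$, $v\in N$, in the ring of analytic functions on $\CH^g$. Equation (\ref{PDE}) for $D$ shows that $\pd_jD(v)\in I$, so $I$ is closed under every $\pd_j$ by the product rule. On the diagonal $F_h(v)$ reduces to $Z_h(v)$, so by (\ref{Zhu}) every element of $I$ vanishes at $(i,\ldots,i)$. All partial derivatives of an element of $I$ lie in $I$, and therefore they also vanish there. As $\CH^g$ is connected, $I=0$.

(ii) The hypothesis gives $L_j[n]w=0$ for $n\geq1$, so $N$ is a highest weight module for the operators $L_j[n]$. Let $N_s$ be its subspace of weight $\wt[w]+s$. Then $N=\oplus_{s\geq0}N_s$ and $N_0=\C w$. Since $L_j[-1]$ and $L_j[-2]$ generate all $L_j[-n]$, $n\geq1$, under commutators,
$$N_s=\sum_{j=1}^g\bigl(L_j[-1]N_{s-1}+L_j[-2]N_{s-2}\bigr)\qquad(s\geq1).$$
By Lemma \ref{Equation}, $F_h$ vanishes on $L_j[-1]N_{s-1}$. For $v\in N_{s-2}$, equation (\ref{PDE}) writes $F_h(L_j[-2]v)$ as a finite combination of $\pd_jF_h(v)$ and the series $E_{2k}(\tau_j)F_h(L_j[2k-2]v)$, where $L_j[2k-2]v\in N_{s-2k}$. The claim follows by induction on $s$.
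\prend

\section{An application}\label{Section-Application}

We finish by showing that the traces of the descendants of $v$ need not converge away from the diagonal. This is not needed for Theorem \ref{Main}.

\pr{Proof of Theorem \ref{Single}}
Let $N$ be the module generated by $v$. For $u\in N$ and a multi-index $\alpha$, let $F^\alpha_h(u:\tau)$ be the series obtained by applying $\pd^\alpha$ to each term of $F_h(u)$ and then putting $\tau_1=\cdots=\tau_g=\tau$. For $\alpha=0$ this is $Z_h(u:\tau)$, which converges on $\CH$. Applying $\pd^\alpha$ to (\ref{PDE}) expresses each such series of order $|\alpha|+1$ as a finite combination of those of order at most $|\alpha|$. The coefficients are constant multiples of $1$ and of derivatives of the $E_{2k}$. By induction, all the $F_h^\alpha(u:\tau)$ converge on $\CH$.

Thus, at each point $(\tau,\ldots,\tau)$ of the diagonal, $F_h(u)$ has a formal Taylor series with coefficients $F^\alpha_h(u:\tau)/\alpha!$, and these Taylor series satisfy (\ref{PDE}). Using the points $\tau=i$ and $\tau=\gamma i$, define $G(u)$ and $D(u)$ in $\C[[\tau_1-i,\ldots,\tau_g-i]]$ by the formulas of Section \ref{Section-Transform}. The computation made there shows that the ideal generated by the $D(u)$ is closed under every $\pd_j$, and by (\ref{Zhu}) its elements have no constant term. It is therefore zero.

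The $F_h(v)$ are analytic, so they may be differentiated termwise. Hence the formal series $D(v)$ is the Taylor series at $(i,\ldots,i)$ of the analytic function $D(v)$, which must then vanish on $\CH^g$.
\prend

\begin{thebibliography}{ASSW}
\bibitem[AK]{AK} D.~Addabbo and C.~A.~Keller, Modularity of vertex operator algebra correlators with zero modes, \emph{J. Algebra} {\bf 692} (2026), 27--69; arXiv:2411.08008.

\bibitem[ASSW]{ASSW} S.~K.~Ashok, T.~Sengupta, A.~Sudhakar and G.~M.~T.~Watts, Universal modular properties of generalized Gibbs ensembles and chiral deformations, arXiv:2603.28244.

\bibitem[DLM]{DLM} C.~Dong, H.~Li and G.~Mason, Modular-invariance of trace functions in orbifold theory and generalized Moonshine, \emph{Comm. Math. Phys.} {\bf 214} (2000), 1--56.

\bibitem[H]{H} Y.-Z.~Huang, Differential equations, duality and modular invariance, \emph{Commun. Contemp. Math.} {\bf 7} (2005), 649--706.

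\bibitem[KM]{KM} M.~Krauel and M.~Miyamoto, A modular invariance property of multivariable trace functions for regular vertex operator algebras, \emph{J. Algebra} {\bf 444} (2015), 124--142; arXiv:1501.00124.

\bibitem[Z]{Z} Y.~Zhu, Modular invariance of characters of vertex operator algebras, \emph{J. Amer. Math. Soc.} {\bf 9} (1996), 237--302.
\end{thebibliography}

\end{document}
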